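\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathrm{X}}

\title{On Orbits of Order Ideals of Minuscule Posets at All Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $P$ is a minuscule poset, the Fon-Der-Flaass action on order ideals of $P\times[m]$ is known to exhibit the cyclic sieving phenomenon for $m\le2$. Here all pairs $(P,m)$ for which it does so are determined.

The main step is a bijection between order ideals of $[a]\times[b]\times[3]$ and labeled dissections of an $(a+b+2)$-gon, under which the action becomes rotation. This proves the conjecture of Dilks, Pechenik, and Striker that the action has order $a+b+2$, and the conjecture of Rush and Shi on cyclic sieving for symmetric plane partitions of height three.
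\end{abstract}

\maketitle

\section{Introduction}

The Fon-Der-Flaass action $\Psi$, also called rowmotion, sends an order ideal $I$ of a finite poset to the order ideal generated by the minimal elements outside $I$. Rush and Shi \cite{RS} described its orbits on $J(P\times[m])$, for $P$ minuscule and $m\le 2$, through the cyclic sieving phenomenon of Reiner, Stanton, and White \cite{RSW}. They observed that the description can fail for larger $m$. In this article, we find exactly when it holds.

\medskip
\noindent\textbf{Definition.} Let $\Psi$ have order $n$ on a finite set $X$. The triple $(X,X(q),\langle\Psi\rangle)$ exhibits the \emph{cyclic sieving phenomenon} if $\Psi^{n/d}$ has $X(\zeta)$ fixed points whenever $d\mid n$ and $\zeta$ is a primitive $d^{\text{th}}$ root of unity.
\medskip

Let $P$ be a minuscule poset with rank function $r$. Its maximal chains have $h-1$ elements, where $h$ is the Coxeter number. Throughout, we put $N=h+m-1$. We take $X=J(P\times[m])$ and, by Proctor's theorem \cite{Pr},
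\begin{equation}\label{gauss}
X(q)=\sum_{I\in X}q^{|I|}=\prod_{p\in P}\frac{1-q^{m+r(p)+1}}{1-q^{r(p)+1}}.
\end{equation}

\begin{thm}\label{main1}
Let $P$ be a minuscule poset, and let $m\geq1$. Then $(X,X(q),\langle\Psi\rangle)$ exhibits the cyclic sieving phenomenon in the following cases and in no others.
\begin{enumerate}[label=(\roman*)]
\item $P=[a]\times[b]$, and the increasing rearrangement $x\le y\le z$ of $a,b,m$ satisfies either $x\le2$, or $x=3$ and $\gcd(y+1,z+1)=1$.
\item $P=([n]\times[n])/S_2$, and either $m\le3$, or $n\le4$, or $n=5$ and $m\not\equiv5\pmod 7$.
\item $P$ belongs to the third infinite family or is the exceptional poset of type $E_6$.
\item $P$ is the exceptional poset of type $E_7$, and $m\le4$.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
For every minuscule poset $P$, the order of $\Psi$ on $J(P\times[3])$ is $h+2$. The order of $\Psi$ on $J([a]\times[b]\times[m])$ is $a+b+m-1$ if and only if $\min(a,b,m)\le3$.
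\end{thm}

Parts (iii) and (iv) of Theorem~\ref{main1} are due to Mandel and Pechenik \cite{MP}; the case of the third family was announced in \cite{RS}. Our contribution concerns the first two families. The case $m=3$ of (ii) was conjectured in \cite[\S\S8--9]{RS}. That $\Psi$ has order $a+b+2$ on $J([a]\times[b]\times[3])$ is Conjecture 4.12 of Dilks, Pechenik, and Striker \cite{DPS}, stated there for $K$-promotion of three-row increasing tableaux. It had been checked by computer for $b\le8$ (see \cite{PPS}), and Pechenik \cite{Pe} had proved periodicity of the entries on the boundary of the tableau. Piecewise-linear rowmotion, for which see \cite{Ru}, is a different action on the same sets.

Both theorems rest on a planar model for height three.

\begin{df}
A \emph{dissection} of the $N$-gon is a finite cell decomposition of the closed disk with boundary vertices $v_0,\dots,v_{N-1}$, numbered counterclockwise, such that:
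\begin{itemize}
\item every face $F$ has $|F|\ge3$ sides and a color $\chi(F)=\pm1$, and adjacent faces have opposite colors;
\item every interior vertex $w$ has degree at least $6$ and an odd label $k(w)$ with $3\le k(w)\le\deg w-3$.
\end{itemize}
It has \emph{type} $(a,b)$ if $a+b=N-2$ and $b-a=\sum_F\chi(F)(|F|-2)$.
\end{df}

\begin{thm}\label{model}
There is a bijection between $J([a]\times[b]\times[3])$ and the dissections of type $(a,b)$ under which $\Psi$ corresponds to rotation by one boundary step.
\end{thm}

For example, a wheel with eight spokes has two colorings and two labelings. These give two orbits of size $2$ in $J([3]\times[3]\times[3])$.

For standard three-row tableaux, Petersen, Pylyavskyy, and Rhoades \cite{PPR} realized promotion as rotation of Kuperberg's webs, and our degree conditions are modeled on those for webs. Patrias, Pechenik, and Striker \cite{PPS} conjectured a rotation model for some increasing tableaux using Kim's flamingo webs \cite{Kim}, and announced ongoing work with Kim aimed at the general case. Our use of paths traced through the diagram follows their ``trip $=$ prom'' principle. Our inverse map is in the spirit of the growth algorithm of Khovanov and Kuperberg \cite{KK}.

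Section 2 collects facts about the action, and section 3 develops the geometry of dissections. Theorem~\ref{model} is proved in section 4. Sections 5, 6, and 7 treat the first two families, and section 8 finishes the proofs. The argument is not uniform: it uses the following classification.

\begin{itemize}
\item The first infinite family consists of the posets $[a]\times[b]$, with $h=a+b$.
\item The second consists of the shifted staircases $\Sigma_n:=([n]\times[n])/S_2$, with $h=2n$. We identify order ideals of $\Sigma_n\times[m]$ with symmetric order ideals of $[n]\times[n]\times[m]$.
\item The third consists of the posets $J^{n-3}([2]\times[2])$.
\item The exceptional posets are $J^2([2]\times[3])$, of type $E_6$, and $J^3([2]\times[3])$, of type $E_7$.
\end{itemize}

\section{The Fon-Der-Flaass Action}

In this section, we relate the action to tableaux and to lattice paths. Let $t_p$ be the toggle at $p$, which adds or removes $p$ when the result is an order ideal. A \emph{tilt} of $P\times[m]$ is an integer-valued function $\tau$ that changes by $\pm1$ across each covering relation. Let $c_\tau$ apply all the toggles in order of increasing $\tau$. The negative of the rank gives $\Psi$ \cite{CF}, and the rank modulo $2$ gives the product of $t_{\rm even}$ and $t_{\rm odd}$, which we call \emph{gyration}.

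Raising a local minimum $p$ of $\tau$ by $2$ conjugates $c_\tau$ by $t_p$. Two tilts $\tau,\tau'$ that agree at $p_0$ are connected by such moves and their inverses at elements other than $p_0$. Indeed, an element minimizing $\tau$ on the set where $\tau<\tau'$ is a local minimum of $\tau$, and likewise with $\tau,\tau'$ exchanged. Thus all the $c_\tau$ are conjugate, as in \cite{CF,DPS}.

Encode $I$ by the increasing tableau $T(x)=r(x)+1+m-\#\{z:(x,z)\in I\}$, a strictly increasing map $P\to[N]$. For $\tau(x,z)=r(x)-z$, the map $c_\tau$ becomes \emph{$K$-promotion} $\partial$ \cite{DPS,DSV}, computed as follows. Replace the label $1$ by a hole. For $v=2,\dots,N$ in turn, put $v$ in every hole covered by a cell labeled $v$, and turn those cells into holes. Finally, fill the holes with $N+1$ and subtract $1$ throughout.

A tableau $T$ is determined by its set of labels $A\subseteq\mathbb Z/N$ and the \emph{gapless} tableau $U$ obtained by renumbering these labels $1,\dots,|A|$. By \cite[\S5]{MP},
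\begin{equation}\label{defl}
\partial(A,U)=(A-1,\partial U)\ \text{ if }1\in A,\qquad \partial(A,U)=(A-1,U)\ \text{ otherwise}.
\end{equation}

\begin{lem}\label{stable}
If $\tau$ is a tilt of $P\times[m+1]$ with restriction $\tau_0$ to $P\times[m]$, then $c_\tau^{N+1}(I)=c_{\tau_0}^{N}(I)$ for all $I\in J(P\times[m])$.
\end{lem}
\begin{proof}
For $K$-promotion this follows from \eqref{defl}, since the inclusion sends $T$ to $T+1$. Let $p_0=(\min P,m+1)$. Every toggle $t_p$ with $p\ne p_0$ preserves $J(P\times[m])$, acting there as $t_p$ if $p\in P\times[m]$ and trivially otherwise. So the claim is preserved by the moves connecting any two tilts that agree at $p_0$.
\end{proof}

\begin{lem}\label{order}
If $\Psi^N=\id$, then $\Psi$ has order $N$. Otherwise, cyclic sieving fails.
\end{lem}
\begin{proof}
The orbit of the empty ideal has size $N$. The map $\Psi$ has no fixed points, and by \eqref{gauss}, $X(q)$ does not vanish at roots of unity of order greater than $N$.
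\end{proof}

For $d\mid N$, let $\Fix_d$ be the number of fixed points of $\Psi^{N/d}$. From now on, $\zeta$ is a primitive $d^{\text{th}}$ root of unity. The next lemma is a form of the finiteness principle of \cite{MP}; we allow $m=0$.

\begin{lem}\label{finite}
Fix $P$ and $d$. If $\Psi^N=\id$ for all $N\le|P|$, then the same holds for all $N$. If $\Fix_d=X(\zeta)$ for all multiples $N\le|P|$ of $d$, then the same holds for all multiples $N$ of $d$.
\end{lem}
\begin{proof}
A gapless tableau has at most $|P|$ labels, so \eqref{defl} gives the first claim. It also gives
\begin{equation}\label{fixsum}
\Fix_d=\sum_{k\le|P|,\ d\mid k}\varphi_d(k)\binom{N/d}{k/d},
\end{equation}
where $\varphi_d(k)$ counts the gapless tableaux with $k$ labels fixed by $\partial^{k/d}$. The product \eqref{gauss} is a polynomial of degree $|P|$ in $q^N$ and vanishes for $0\le N\le h-2$. Hence $X(q)=\sum_{k\le|P|}g_k(q)\qb Nk$, where the $g_k$ do not depend on $N$ and lie in $\mathbb Z[q]$ by unitriangularity. By the $q$-Lucas theorem, $X(\zeta)$ is the sum \eqref{fixsum} with $g_k(\zeta)$ in place of $\varphi_d(k)$. The hypothesis forces these coefficients to agree.
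\end{proof}

Now consider $[a]\times[b]\times[3]$, so that $N=a+b+2$. Draw each layer of an order ideal as a path with steps $\pm1$ from $(0,0)$ to $(N-2,b-a)$, so that adding the box $(x,y)$ turns a valley at abscissa $a-x+y$ into a peak. The ideal becomes a triple of paths $H_1\ge H_2\ge H_3$. Gyration tries to flip each path $H_r$ at each abscissa $\ell$, first for one parity of $r+\ell$ and then for the other.

\begin{df}
A \emph{history} is a family of integers $H_r(\ell,t)$, for $r\in\{1,2,3\}$, $0\le\ell\le N-2$, and $t\in\mathbb Z$ with $r+\ell+t$ even, such that:
\begin{enumerate}[label=(H\arabic*)]
\item $H_r(0,t)=0$, $H_r(N-2,t)=b-a$, and $|H_r(\ell+1,t\pm1)-H_r(\ell,t)|=1$;
\item $H_r(\ell,t)\ge H_{r+1}(\ell,t\pm1)$;
\item if $H_r(\ell\pm1,t)=y$ and $H_r(\ell,t\pm1)=y+\varepsilon$ for both choices of sign, then $r+\varepsilon\in\{1,2,3\}$ and $H_{r+\varepsilon}(\ell,t)=y+\varepsilon$.
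\end{enumerate}
\end{df}

Condition (H3) says that a peak or valley stays put only when another path blocks it. Thus, reading off the values at $t=0,1$ is a bijection from histories to order ideals, and gyration shifts $t$ by $2$.

\section{Dissections}

In this section, we fix a dissection $D$. Indices of boundary vertices are read modulo $N$. We write $e_i=v_iv_{i+1}$, and $\chi_i$ is the color of the face containing $e_i$.

Call two vertices neighbors if they lie on a common face. The distance $d_o(v)$ from a vertex $o$ in the resulting graph is the \emph{level} of $v$. We draw a geodesic as a sequence of edges and chords of faces. Edges are \emph{level} or \emph{rising} according as their ends have equal or different levels. The first lemma is a familiar argument from small cancellation theory.

\begin{lem}\label{layers}
For any vertex $o$, the following claims hold.
\begin{enumerate}[label=(\roman*)]
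\item Each face is an embedded polygon with vertices on two consecutive levels. Its lower level consists of one vertex, its \emph{apex}, or of the ends of one side, its \emph{base}. We speak of apex faces and base faces.
\item Each level edge joins upper vertices of exactly one face, its \emph{lower face}, and is the base of the face on its other side, if there is one. No rising edge lies on two base faces.
\item The faces having a given $v\ne o$ as an upper vertex, its \emph{lower faces}, are consecutive around $v$. There are one, two, or three, and if there are three, the middle one is a base triangle.
\end{enumerate}
\end{lem}
\begin{proof}
We build a complex mapping to $D$, one layer at a time. Start with a copy of each face at $o$, glued along the edges at $o$. Suppose that each vertex of the newest level lies on a fan of at most three faces. Attach a copy of the missing face along each edge of that level that does not map to the boundary. Then complete the fan at each vertex of that level, using faces attached at that vertex only.

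At an interior vertex at least three faces were missing, so the two faces attached along edges are separated by at least one more. Hence no two faces attached along edges are adjacent. Such a face has at least one new vertex, and any other new face has at least two. So the next level again satisfies (iii).

The union of the layers is a connected covering space of the disk, so it is $D$. The three claims hold by construction.
\end{proof}

Thus, around an interior vertex $v\neq o$ we see its lower faces, then one base face on each side, and between these at least one face with apex $v$.

\begin{df}
A \emph{ray} from $v$ starts along any edge at $v$, passes through each interior vertex $w$ leaving $k(w)$ corners on its right, and stops on reaching a boundary vertex. A \emph{co-ray} leaves $k(w)$ corners on its left instead.
\end{df}

A ray leaves an odd number of corners, at least three, on each side. So the faces along its right side all have one color. Take $o=v$ in Lemma~\ref{layers}. By induction, each edge of a ray from $v$ is rising and lies only on apex faces. Hence each vertex of the ray has just one neighbor on the previous level, namely its predecessor.

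It follows that the rays from $v$ are disjoint geodesics. They cut the disk into \emph{sectors}, one for each face at $v$. Moreover, a geodesic from $v$ that meets a ray coincides with it up to that point. The same statements hold for co-rays.

\begin{df}
Let $e$ be a boundary edge, and let $v$ be a vertex not on $e$. The \emph{front} $f(v)$ is the face at $v$ whose sector contains $e$, and $c_e(v)$ is its color. We define $c_e^*(v)$ in the same way using co-rays.
\end{df}

For the rest of this section, take $e=e_i$ and $o=v_i$, and write $c=c_e$. We let $f(v_{i+1})$ be the exterior of the disk and put $c(v_{i+1})=-\chi_i$ and $c(o)=0$. For an interior vertex $u$, let $g(u)$ be the face $k(u)$ steps clockwise from $f(u)$. For a boundary vertex $u\ne o$, let $g(u)$ be the exterior.

\begin{lem}\label{fronts}
Let $v$ be a vertex not on $e$.
\begin{enumerate}[label=(\roman*)]
\item The front $f(v)$ is a lower face of $v$. If one of the lower faces is a base face, it is $f(v)$.
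\item If $v$ is interior, then $g(v)$ has apex $v$ and color $-c(v)$.
\item Let $uv$ rise from $u$ to $v$. If $u=o$, then $f(v)$ is the face along $uv$ on the side of $e$. Otherwise, it is the face along $uv$ on the side away from $g(u)$, that is, the side from which one can turn about $u$ to its lower faces without passing $g(u)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a geodesic $\gamma$ from $v$ to $o$, and continue it to the midpoint of $e$. Once $\gamma$ leaves the rays from $v$, it stays in one sector, which must be that of $f(v)$. So the first step of every such geodesic lies in $f(v)$. This proves (i).

The lower faces of $v$ are within one step of $f(v)$, and the two adjoining base faces are within two. As $g(v)$ is an odd number of steps away, and at least three in either direction, (ii) follows.

Claim (iii) follows from (i) and (ii) unless $uv$ lies on two apex faces. In that case $\gamma$ begins along the ray from $v$ through $u$, and $f(v)$ is on the side to which $\gamma$ leaves that ray. If $u$ is a boundary vertex, this is the asserted side. If $u$ is interior, the ray continues as a ray from $u$, so $\gamma$ leaves it on the side containing $f(u)$.

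In this last case, number the edges at $u$ counterclockwise so that $f(u)$ lies between edges $0$ and $1$. The ray entering along edge $j$ exits along edge $j+k(u)$. It has $f(u)$ on its right exactly when $-k(u)<j\le0$. Since $g(u)$ lies between edges $-k(u)$ and $1-k(u)$, this is (iii).
\end{proof}

In particular, the fronts can be computed level by level. Give each edge a \emph{preferred side}: its lower face if it is level, and the front of its upper end if it is rising.

\begin{lem}\label{potential}
There is a function $Z$ on the vertices, with $Z(o)=0$, such that whenever an edge $u\to v$ has its preferred side $F$ on the left,
\begin{equation}\label{dZ}
Z(v)-Z(u)=-\frac{c(u)+c(v)}2+\begin{cases}\chi(F)&\text{if the edge is level},\\0&\text{if it is rising}.\end{cases}
\end{equation}
Moreover, $|Z(v)|\le d_o(v)-\frac12$ for $v\ne o$.
\end{lem}
\begin{proof}
We sum the prescribed increments counterclockwise around a face $F$ of color $\chi$. An upper vertex of $F$ not on one of its rising edges has front $F$.

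Suppose $F$ has base $w\to w'$. The base contributes $\chi+(c(w)+c(w'))/2$. The rising edges contribute $-(c(w')+\chi)/2$ and $-(c(w)+\chi)/2$, and the other edges contribute $0$. The total is $0$.

Suppose $F$ has apex $w$. Give its first and last upper vertices signs $\varepsilon,\varepsilon'$, equal to $1$ if the front of the vertex is $F$ and to $-1$ otherwise. The rising edges contribute $-(\varepsilon c(w)+\chi)/2$ and $-(\varepsilon'c(w)+\chi)/2$. The level edges contribute $\chi-(\varepsilon+\varepsilon')\chi/2$ in all. The total is $-(\varepsilon+\varepsilon')(c(w)+\chi)/2$. By Lemma~\ref{fronts}, either $\varepsilon=-\varepsilon'$, or $F=g(w)$, $\varepsilon=\varepsilon'=-1$, and $c(w)=-\chi$. So the total is again $0$, and $Z$ exists.

The same increments show that $Z=c/2$ on level $1$, and that each higher $Z(v)$ is within $1$ of the value at a lower vertex of $f(v)$. The bound follows.
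\end{proof}

We record two further consequences of this computation.
\begin{enumerate}[label=(Z\arabic*)]
\item The first and last upper vertices of $g(w)$ have the values $Z(w)+1$ and $Z(w)-1$, in some order.
\item If $F$ has base $w\to w'$, then $Z=Z(w')-(c(w')+\chi(F))/2$ on its upper vertices.
\end{enumerate}

\section{The Main Results}

In this section, we attach a history to each dissection and prove Theorem~\ref{model}.

\begin{df}\label{paths}
For $i<j<i+N$, define $H_r[i,j]$ by $H_r[i,i+1]=0$ and the following rules. First, $H_2[i,j]-H_2[i,j-1]=c_{e_i}(v_j)$. Second, as $j$ increases to $j+1$, the pair $(H_1,H_3)[i,j]$ changes by
\[
(1,-1),\quad(-1,1),\quad\text{or}\quad(\chi_j,\chi_j)
\]
according as $d_{v_i}(v_{j+1})-d_{v_i}(v_j)$ is $1$, $-1$, or $0$. We set $H_r(j-i-1,i+j)=H_r[i,j]$ for $r=1,3$, and $H_2(j-i-1,i+j+1)=H_2[i,j]$.
\end{df}

Take $o=v_i$ and $e=e_i$. Every boundary edge other than $e$ has its preferred side inside the disk. So \eqref{dZ} gives, at $[i,j]$,
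\begin{equation}\label{HZ}
\frac{H_1-H_3}2=d_o(v_j)-1,\qquad \frac{H_1+H_3}2-H_2=Z(v_j)-\frac{c(v_j)}2.
\end{equation}
The second quantity has the parity of the first, because $H_1-H_2$ is even. Hence
\begin{equation}\label{equiv}
H_1[i,j]\ge H_2[i,j]\ge H_3[i,j]\iff|Z(v_j)|\le d_o(v_j)-\tfrac12,
\end{equation}
and both sides hold by Lemma~\ref{potential}.

At $j=i+N-1$ the three paths therefore meet. Their common height is the sum of $\chi_j$ over the level boundary edges. A face $F$ has $|F|-2$ level edges, and interior edges cancel, so this height is $\sum_F\chi(F)(|F|-2)=b-a$.

\begin{prop}\label{bij}
The map $D\mapsto(H_1,H_2,H_3)[0,\cdot\,]$ is a bijection from dissections of type $(a,b)$ to triples of paths $H_1\ge H_2\ge H_3$ from $(0,0)$ to $(N-2,b-a)$.
\end{prop}
\begin{proof}
A triple is the same as a \emph{boundary word}, recording the levels of $v_1,\dots,v_{N-1}$, the colors of the level boundary edges, and the signs $c(v_2),\dots,c(v_{N-1})$, subject to \eqref{equiv}. Here $Z$ is defined by \eqref{HZ}, with an arbitrary choice of $c(v_1)=\pm1$.

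We show that each word comes from exactly one dissection, treating all $N$ together. The induction is on the top level $n$ of the word, and then on the number of maximal runs of vertices on that level. An interior vertex has neighbors on a higher level, so $n$ is also the top level of any dissection with this word.

If $n=1$, the three paths coincide. The dissection must be the polygon with a diagonal from $v_0$ to $v_j$ at each change of color, and this has the required word.

Let $n\ge2$. Let $y_1,\dots,y_s$ be the first maximal run on level $n$, preceded by $u$ and followed by $u'$ on level $n-1$. In any dissection with this word, the faces containing the $y_t$ form a strip. By Lemmas~\ref{layers} and \ref{fronts}, the word determines the faces at each $y_t$ as follows.
\begin{itemize}
\item Let $1<t<s$. If the two boundary edges at $y_t$ have different colors, there are two faces. If both have color $c(y_t)$, there is one. Otherwise there are three, and the middle one is a triangle.
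\item Let $s>1$. At $y_1$ there is one face if the edge $y_1y_2$ has color $c(y_1)$. Otherwise there are two, and the first is a triangle. The same rule applies at $y_s$, in reverse.
\item If $s=1$, there is a single triangle, of color $c(y_1)$.
\end{itemize}
In each case $f(y_t)$ is the unique face at $y_t$ of color $c(y_t)$.

Draw an arrow across each rising edge of the strip, toward the front of its upper end. The two outermost arrows point inward. So the faces that are sinks and the faces that are sources alternate along the strip, beginning and ending with a sink. By Lemma~\ref{fronts}, the sinks are exactly the base faces. The faces before the first sink have apex $u$, and those after the last have apex $u'$. The faces between consecutive sinks share an interior apex $w$, and the source among them is $g(w)$.

The bases form a path $u,w_1,\dots,w_p,u'$, and removing the strip leaves a dissection $D'$. Levels and fronts in $D'$ are those of $D$. The word of $D'$ is thus obtained by replacing the run with $w_1,\dots,w_p$ on level $n-1$. The new edges have colors opposite to those of the sinks, and $c(w_l)=-\chi(g(w_l))$. By induction $D'$ is determined. Each label $k(w_l)$ is then the number of steps from $f(w_l)$ to $g(w_l)$. This proves uniqueness.

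For existence, apply the same recipe to the given word, obtaining a strip and a reduced word. The computation in Lemma~\ref{potential} applies to the faces of the strip. Hence $Z$ is unchanged at the old vertices of the reduced word, and (Z1) gives $|Z(w_l)|\le n-\frac32$. So the reduced word satisfies \eqref{equiv} and comes from a dissection $D'$.

Glue the strip to $D'$. The faces $f(w_l)$ and $g(w_l)$ have opposite colors and are separated on both sides by base faces. They are therefore an odd number of steps apart, and at least three in either direction. This shows that $\deg w_l\ge6$ and supplies a valid label. By Lemma~\ref{fronts}, the resulting dissection has the given word.
\end{proof}

\begin{prop}\label{hist}
The numbers $H_r(\ell,t)$ form a history. Furthermore,
\begin{equation}\label{B2}
H_2[i-1,j]-H_2[i,j]=c^*_{e_j}(v_i),
\end{equation}
and, with $\delta=d_{v_i}-d_{v_{i+1}}$,
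\begin{equation}\label{B13}
(H_1,H_3)[i,j]-(H_1,H_3)[i+1,j]=\begin{cases}(1,-1)&\text{if }\delta(v_j)=1,\\(\chi_i,\chi_i)&\text{if }\delta(v_j)=0,\\(-1,1)&\text{if }\delta(v_j)=-1.\end{cases}
\end{equation}
\end{prop}
\begin{proof}
Consider the mirror image of $D$, with $v_i$ renamed $v_{-i}$ and with labels chosen so that the rays stay the same. Its paths are those of $D$ read backward, so its array is
\[
b-a-H_{4-r}(N-2-\ell,N-t).
\]
This transformation preserves (H3) and exchanges the two signs in (H2). Thus (H2) follows from \eqref{equiv}. Condition (H1) will follow from \eqref{B2} and \eqref{B13}. We prove these together with (H3).

\emph{The middle path.} Let $B(j)$ be the left side of \eqref{B2}. For $j=i+1$, both sides equal $\chi_i$. We have $B(j)-B(j-1)=c_{e_{i-1}}(v_j)-c_{e_i}(v_j)$. This is nonzero exactly when a ray from $v_j$ ends at $v_i$, that is, when a co-ray $\rho$ from $v_i$ ends at $v_j$.

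In that case, let $\varepsilon$ be the color along the side of $\rho$ facing $e_i$. Then $c_{e_i}(v_j)=\varepsilon$ and $c_{e_{i-1}}(v_j)=-\varepsilon$, while $c^*_{e_{j-1}}(v_i)=\varepsilon$ and $c^*_{e_j}(v_i)=-\varepsilon$. This proves \eqref{B2}.

Condition (H3) for $r=2$ asks that $H_{2+\varepsilon}[i,j]=H_2[i,j]$ whenever $B$ changes from $\varepsilon$ to $-\varepsilon$ at $j$. Take $o=v_i$ and $e=e_i$. Every vertex of $\rho$ other than $o$ has its front on the side facing $e$, since the part of $\rho$ leading back to $o$ is one of its rays. So \eqref{dZ} gives $Z(v_j)=\varepsilon(d_o(v_j)-\frac12)$, and \eqref{HZ} gives the required equality.

\emph{The outer paths.} If $v_i,v_{i+1},x,y$ occur in this order on the boundary, a geodesic from $v_i$ to $x$ meets a geodesic from $v_{i+1}$ to $y$, at a vertex or inside a face. Exchanging their tails shows that $\delta(x)\ge\delta(y)$. So $\delta$ decreases weakly from $1$ to $-1$ along the boundary.

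Formula \eqref{B13} is immediate for $j=i+2$, and its left side is unchanged across any edge on which $\delta$ is constant. We locate the edge where $\delta$ drops from $1$ to $0$ by following a zigzag.

Put $\chi=\chi_i$, $x_0=v_i$, and $y_0=v_{i+1}$, and let $A_0$ be the face on $e_i$. Let $y_k\to x_{k+1}$ follow $x_k\to y_k$ counterclockwise around $A_k$, and let $B_k$ be the face on its other side. Let $y_{k+1}\to x_{k+1}$ precede $x_{k+1}\to y_k$ around $B_k$, and let $A_{k+1}$ be the face on its other side. Stop at the first boundary edge. The $A_k$ have color $\chi$ and the $B_k$ have color $-\chi$.

Lemma~\ref{layers} gives the following by induction. Seen from $x_0$, the face $A_k$ has apex $x_k$ and $B_k$ has base $x_{k+1}y_k$. Seen from $y_0$, the face $B_k$ has apex $y_k$ and $A_{k+1}$ has base $x_{k+1}y_{k+1}$. Therefore
\[
d_{x_0}(x_k)=k,\qquad d_{x_0}(y_k)=k+1,\qquad d_{y_0}(y_k)=k,\qquad d_{y_0}(x_{k+1})=k+1.
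\]
So the zigzag ends at a boundary edge $e_j$, running from a vertex $y_k$ with $\delta=1$ to a vertex with $\delta=0$.

If $j=i+1$, there is nothing to check. Otherwise, compare the steps of $(H_1,H_3)$ across $e_j$ for the roots $v_i$ and $v_{i+1}$. They are $(\chi,\chi)$ and $(1,-1)$ if $e_j$ lies on an $A$-face, and $(-1,1)$ and $(-\chi,-\chi)$ if it lies on a $B$-face. Either way, the left side of \eqref{B13} changes from $(1,-1)$ to $(\chi,\chi)$.

Condition (H3) now asks that $H_2[i,j]=H_3[i,j]$ if $\chi=1$, and that $H_2[i,j]=H_1[i,j]$ if $\chi=-1$. Take $o=v_i$ and $e=e_i$. Then $c(y_k)=-\chi$ for all $k$, since $f(y_{k+1})=B_k$. By (Z2), $Z(y_k)=\chi(k-\frac12)$. Thus $Z(y_k)-c(y_k)/2=\chi(d_o(y_k)-1)$, and \eqref{HZ} gives the required equality.

The drop of $\delta$ from $0$ to $-1$ is the same situation in the mirror image.
\end{proof}

\subsection{Proof of Theorem~\ref{model}}
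By Propositions~\ref{bij} and \ref{hist}, Definition~\ref{paths} is an injection from dissections of type $(a,b)$ to histories. Both sets are equinumerous with the triples of paths, so it is a bijection. Rotating the dissection by one step shifts $t$ by $2$. This is gyration, which is conjugate to $\Psi$. \qed

\medskip
Let $D^*$ be $D$ with each label $k(w)$ replaced by $\deg w-k(w)$. Let $-D$ be $D$ with its colors reversed.

\begin{cor}\label{sym}
Let $N$ be even, and identify order ideals with dissections through their histories. Complementation in $[a]\times[b]\times[3]$ sends $D$ to the half-turn of $D^*$. If $a=b$, transposition sends $D$ to the half-turn of $-D^*$.
\end{cor}
\begin{proof}
By \eqref{B2} and \eqref{B13}, the array $b-a-H_{4-r}[j,i+N]$ obeys Definition~\ref{paths} for $D^*$. So the history of $D^*$ is $b-a-H_{4-r}(N-2-\ell,t+N)$. The history of $-D$ is $-H_{4-r}(\ell,t)$. Complementation gives $b-a-H_{4-r}(N-2-\ell,t)$, and transposition gives $H_r(N-2-\ell,t)$.
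\end{proof}

\section{Proof of Theorem~\ref{main1} for the First Infinite Family}

We first take $m=3$. Let $d\ge2$ divide $N=a+b+2$, and put $K=N/d$.

A dissection fixed by rotation through $K$ steps has a rotational symmetry of order $d$, with a unique fixed point. Colors are preserved, so this \emph{center} is in a face or at an interior vertex. We call the quotient a \emph{cone}. It has $K$ boundary edges and satisfies the definition of a dissection, except that its center has no label and no restriction on its degree.

Suppose the center of a cone is a face with $j$ sides or a vertex of degree $2j$. Its $d$-fold branched cover satisfies the degree conditions exactly when $dj\ge3$, which always holds for $d\ge3$. A central vertex can then be labeled in $dj-2$ ways.

Summing $\chi(F)(|F|-2)$ over the cover shows that there is an integer $s$, depending only on the cone, such that
\begin{equation}\label{types}
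a=ds,\qquad b=ds,\qquad\text{or}\qquad a=ds-1,
\end{equation}
according as the center is a face of color $1$, a face of color $-1$, or a vertex. For $d\ge3$ these cases exclude one another.

\begin{prop}\label{counts}
If $d\nmid a+1$, then $\Fix_d=X(\zeta)$. If $a+1=ds$, then
\[
X(\zeta)=-(\zeta+\zeta^2)\beta,\qquad\Fix_d=(d-2)\beta+d\gamma,\qquad\beta=\binom Ks\binom{K-1}s\binom{K-1}{s-1}.
\]
Here $\gamma$ is the sum of $j-1$ over the cones with a central vertex and parameters $K,s$. It is positive if $s\ge2$ and $K-s\ge2$.
\end{prop}
\begin{proof}
With $[k]=(1-q^k)/(1-q)$, formula \eqref{gauss} reads
\[
X(q)=\frac{\qb Na\qb{N-1}a\qb{N-2}a}{\qb{a+1}1\qb{a+2}2}=\frac{[2]}{[N]^2[N-1]}\qb Na\qb N{a+1}\qb N{a+2}.
\]
Apply the $q$-Lucas theorem. If $d\ge3$ and $a=ds$, the first form gives $X(\zeta)=\binom Ks\binom{K-1}s^2$, and the case $b=ds$ is symmetric. If $a+1=ds$, the second form gives $-(\zeta+\zeta^2)\beta$. If $d$ divides none of $a,a+1,b$, it gives $0$, and $\Fix_d=0$ by \eqref{types}.

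Let $d\ge3$ and $a=ds$. Then $\Fix_d$ is a number of cones, so it depends only on $K$ and $s$. The same is true of $X(\zeta)$. When $d$ is prime, $\Fix_d\equiv X(1)\equiv X(\zeta)\pmod d$. Two integers congruent modulo every odd prime are equal. The case $b=ds$ is the same.

Let $a+1=ds$, where now $d\ge2$. Then $\Fix_d=\sum(dj-2)$, summed over the cones with a central vertex; for $d=2$, those with $j=1$ correctly contribute $0$. For odd prime $d$, this sum is congruent to $X(1)$, hence to $-2\beta$, modulo $d$. So the number of these cones is $\beta$, and the formula follows. If $s,K-s\ge2$, there is a cone with $j=2$: take four faces around the center, with $\sum(|F|-2)$ equal to $s$ over the faces of color $-1$ and to $K-s$ over the others.

There remains the case $d=2$ with $a$ even. By Stembridge's theorem \cite{St}, $X(-1)$ counts the self-complementary ideals. By Corollary~\ref{sym}, these are the dissections $D$ equal to the half-turn of $D^*$. Ignoring labels, they are the same as the dissections fixed by the half-turn. The center is a face by \eqref{types}, so the half-turn pairs off the interior vertices. In both problems we choose one label freely for each pair, so the two counts agree.
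\end{proof}

If $\gcd(a+1,b+1)=1$, no divisor $d\geq2$ of $N$ divides $a+1$, and cyclic sieving holds. Suppose instead that $a,b\ge3$ and $d=\gcd(a+1,b+1)>1$. If $d\ge4$, then $X(\zeta)$ is not real. If $d=2$ or $3$, then $X(\zeta)=(d-2)\beta$ and $s,K-s\ge2$, so $\Fix_d>X(\zeta)$. In either case cyclic sieving fails.

\begin{rem}
We have not proved a closed formula for $\gamma$. Only its positivity is needed.
\end{rem}

\subsection{The other heights}\label{boxes}
The problem is symmetric in $a,b,m$, and the case $\min(a,b,m)\le2$ is due to Rush and Shi \cite{RS}. On $J([4]\times[4]\times[4])$ the order of $\Psi$ is $33$ \cite[\S8]{RS}, so $\Psi^{11}\ne\id$. Applying Lemma~\ref{stable} in each of the three directions gives $\Psi^N\ne\id$ whenever $\min(a,b,m)\ge4$. Lemma~\ref{order} completes the proof of (i). \qed

\section{Proof of Theorem~\ref{main1} for the Second Infinite Family}

Let $P=\Sigma_n$ and $m=3$, so that $N=2n+2$. Gyration on $J(P\times[3])$ is the restriction of gyration to symmetric ideals. By Corollary~\ref{sym}, we may regard it as rotation of the dissections $D$ equal to the half-turn of $-D^*$. Formula \eqref{gauss} telescopes to
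\[
X(q)=\frac1{[n+2]}\qb{2n+2}{n+1}\prod_{i=1}^n(1+q^i).
\]

Let $d\mid N$ be even. Then $X(\zeta)=0$: the product vanishes if $d<N$, and the Gaussian binomial coefficient vanishes if $d=N$. Also $\Fix_d=0$, because the half-turn cannot both preserve and reverse the colors.

Let $d\ge3$ be odd, with $n+1=ds$. Then $X(\zeta)=2^{s-1}\binom{2s}s$. A fixed dissection has a central vertex by \eqref{types}, and it is invariant under rotation by $s$ steps combined with $D\mapsto-D^*$. So its cone, which has $2s$ boundary edges, has a half-turn symmetry reversing the colors and the labels.

Conversely, take any such cone, with center of degree $2j$. Since its half-turn reverses colors, $j$ is odd. Its $d$-fold cover has the required symmetry exactly when the central label is $dj$, which is a valid label. Thus $\Fix_d$ counts these cones and depends only on $s$. For prime $d$ we have $\Fix_d\equiv X(1)\equiv X(\zeta)\pmod d$. As before, it follows that $\Fix_d=X(\zeta)$ for all odd $d\geq 3$.

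This proves cyclic sieving for $m=3$, and the cases $m\le2$ are in \cite{RS}. For $n\le4$ we have $|\Sigma_n|\le2n+2$, so Lemma~\ref{finite} gives cyclic sieving for every $m$.

\subsection{What happens when $n\ge6$ and $m\ge4$?}
Here are $T,\partial T,\dots,\partial^{15}T$ for a tableau $T$ of shape $\Sigma_6$ with $N=15$, to be read across. Rows of a tableau are separated by slashes, and $\mathtt A,\dots,\mathtt F$ stand for $10,\dots,15$.
\begin{center}\footnotesize\ttfamily
\begin{tabular}{lll}
123579/3468A/58AC/9BD/DE/F&123468/34579/789B/ACD/DE/F&123457/3468A/67AC/9BD/CE/F\\
123469/3567B/689C/ABD/DE/F&123568/4568A/78AB/9CD/DE/F&124579/3579A/68AC/BCD/DE/F\\
123468/45689/79BC/ACD/DE/F&123578/3478B/68AC/9BD/CE/F&123467/3567A/789B/ABC/DE/F\\
123569/4568A/67AB/9BD/CE/F&124578/3569A/68AC/ABD/DE/F&123467/45789/79AB/ACD/DE/F\\
123568/3467A/689C/9BD/CE/F&123457/35689/78AB/ABC/DE/F&123468/4578A/69AB/ABD/CE/F\\
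123579/3469A/58AC/9BD/DE/F
\end{tabular}
\end{center}
The first and last differ in the second row, so $\Psi^{15}\ne\id$ on $J(\Sigma_6\times[4])$. Lemma~\ref{stable} lets us increase $m$. Applied twice to symmetric ideals of $[n]\times[n]\times[m]$, it also lets us increase $n$. By Lemma~\ref{order}, cyclic sieving fails for all $n\ge6$ and $m\ge4$.

\section{The Case $n=5$}

Let $P=\Sigma_5$, so that $N=m+9$ and $|P|=15$. If $7\mid N$ and $d=7$, then \eqref{gauss} shows that $X(\zeta)$ is a positive multiple of $(1-\zeta^3)/(1-\zeta^5)$, which is not real. So cyclic sieving fails when $m\equiv5\pmod7$. By Lemma~\ref{finite}, it remains to prove, for $N=13,14,15$, that $\partial^N=\id$ and that $\Fix_d=X(\zeta)$ for $d\ne7$.

We name the entries of a gapless tableau as on the left below. The \emph{contents} of the cells are on the right.
\[
\begin{matrix}1&2&r_3&r_4&r_5\\&a&b&c&s_2\\&&d&e&s_3\\&&&f&N-1\\&&&&N\end{matrix}
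\qquad\qquad
\begin{matrix}0&1&2&3&4\\&0&1&2&3\\&&0&1&2\\&&&0&1\\&&&&0\end{matrix}
\]
The first row and last column form the \emph{frame}. We also view the tableau as a symmetric $5\times5$ tableau.

Let $\rot$ rotate the square by $180^\circ$ and replace each label $v$ by $N+1-v$. Let $\mathcal E(T)$ be the tableau whose labels at most $j$ occupy the same cells as in $\partial^{N-j}T$, for every $j$. Pechenik \cite[\S2]{Pe} shows that $\rot(T)$ and $\mathcal E(T)$ have the same frame, that $\partial\mathcal E=\mathcal E\partial^{-1}$, and that $(\rot\circ\,\mathcal E)^2=\partial^N$. Thus $\sigma=\rot\circ\,\mathcal E$ preserves frames, commutes with $\partial$, and satisfies $\sigma^2=\partial^N$.

We need one more invariant. Choose cells labeled $v-1,v,v+1$, and call the choice a \emph{peak} if the middle cell has the largest content. Call $v$ \emph{tied} if some choice is a peak and some choice is not. For example, $N-1$ is tied exactly when $f=s_3$.

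Restrict the reading word of the square tableau to these three labels, renamed $1,2,3$. A peak exists exactly when this word contains $2132$ or $2312$ as a subword, and a non-peak exists exactly when it contains $123$. These properties depend only on the Hecke product of the word, which is preserved by $K$-theoretic slides \cite{BS}. So $v$ is a peak, or is tied, in $\partial T$ exactly when $v+1$ is so in $T$.

The last three labels of $\mathcal E(T)$ and $\partial^3T$ occupy the same cells. Hence $2$ is tied in $\sigma T$ exactly when it is tied in $\partial^NT=\sigma(\sigma T)$. Since $\sigma$ is a bijection commuting with $\partial$, it preserves the set of tied labels.

Call gapless tableaux $T,T'$ \emph{similar} if $\partial^tT$ and $\partial^tT'$ have the same frame and the same tied labels for all $t$. Then $\sigma$ permutes each similarity class. So $\partial^N$ is trivial on every class with at most two elements.

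\begin{prop}
We have $\partial^N=\id$ for $N=13,14,15$.
\end{prop}
\begin{proof}
By \eqref{defl} and induction on $N$, we need only consider gapless tableaux. For $N=15$ these are standard, and the claim is Haiman's theorem \cite{Ha}. Let $N=13$ or $14$.

If $r_5=N-4$ somewhere in the orbit, the corresponding ideal lies in $\Sigma_4\times[m]$, and we are done by two applications of Lemma~\ref{stable}. The case $r_5=5$ is symmetric under $\rot$. So assume $6\le r_5\le N-5$ throughout the orbit.

A promotion lowers $r_5$ by $1$ unless a hole crosses the whole first row. That happens when $r_3\le a$, $r_4\le b$, and $r_5\le c$. We call it a \emph{jump}, and then $r_5$ becomes $s_2-1$. If all jumps went from $6$ to $N-5$, the sequence of values of $r_5$ would have least period $N-10$, which does not divide $N$. After applying $\rot$ if necessary, we may therefore assume that $T$ is about to jump and has $r_5\ge7$ and $s_2\le N-4$. We show that its class has at most two elements.

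Since there are no gaps, $r_3=3$. Either $\{r_4,a\}=\{4,5\}$, or $r_4=4$ and $a\in\{3,4\}$. Likewise, either $\{s_3,f\}=\{N-3,N-2\}$, or $s_3=f=N-2$. The frame and the ties at $2,3,N-1$ thus determine $a$ and $f$.

The labels from $4$ to $r_5-1$ must occur among $r_4,a,b,d$. If $r_5\ge8$, this forces $(r_5,b,d)=(8,6,7)$. If $r_5=7$ and $\{r_4,a\}\ne\{4,5\}$, it forces $(b,d)=(5,6)$. In both cases at most two choices of $(c,e)$ leave no gap.

So let $r_5=7$ and $\{r_4,a\}=\{4,5\}$. Then $b=6$ or $(b,d)=(5,6)$. If $N=14$ and $f=s_3$, no other label is repeated, and there are at most two tableaux. If $s_2=8$, and either $N=14$ or $f=s_3$, there is at most one. The remaining possibilities for the word $bcde$ are as follows, with $\X=10$.
\[
\begin{array}{l|l}
(N,s_2)&bcde\\\hline
(14,9),\ f\ne s_3;\ \text{ or }(13,9),\ f=s_3&586\X,\ 678\X,\ 688\X\ \mid\ 687\X\ \mid\ 689\X\\
(14,10),\ f\ne s_3&5869,\ 6789,\ 6889,\ 689\X\ \mid\ 6879\ \mid\ 698\X\\
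(13,9),\ f\ne s_3&5768,\ 5869,\ 6789,\ 6889\ \mid\ 6778,\ 6879\\
(13,8),\ f\ne s_3&5769,\ 6779,\ 6789
\end{array}
\]
Words separated by a bar differ in whether $7$ is tied or in whether $9$ is tied.

Consider the first group of the second row. If $s_3=11$, then $10$ is tied only for $689\X$. If $s_3=12$, one promotion produces $f=s_3$ for $5869$ and $6789$, but not for the other two. In the first group of the third row, $9$ is tied for $5869$ and $6889$, is not tied for $5768$, and is tied for $6789$ exactly when $s_3=10$.

A class with more than two elements would therefore be one of
\[
\{586\X,678\X,688\X\},\qquad\{5869,6789,6889\}\ \text{ with }s_3=N-3,\qquad\{5769,6779,6789\},
\]
and it would have $r_4=5$. In each case, the first tableau listed has $f=s_3$ after one or two promotions. The tableaux $688\X$, $6889$, and $6779$ have $f\ne s_3$ after both. So none of these sets is a class.
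\end{proof}

It remains to count fixed points. For $d=N$, both $\Fix_d$ and $X(\zeta)$ vanish.

Let $N=14$ and $d=2$, so that $X(-1)=0$. If $\partial^7T=T$, the labels at most $7$ occupy the same cells in $T$ and $\mathcal E(T)$. But the corner entries of these tableaux are $r_5$ and $15-r_5$, a contradiction. Hence $\Fix_2=0$.

Let $N=15$. For $d=5$, the values of $X(\zeta)$ at $N=10,15$ are $2,12$. For $d=3$, its values at $N=9,12,15$ are $1,12,60$. By \eqref{fixsum}, we need $\varphi_5(15)=6$ and $\varphi_3(15)=10$. That is, the $286$ standard tableaux should have two orbits of size $3$ and two of size $5$. Reducing $286$ modulo $5$ and $3$ shows that there are at least two of each.

On such an orbit the peaks are periodic, no two are adjacent, and at least one exists. We record a standard tableau by its sequence of contents. An orbit of size $3$ contains a tableau with peaks $2,5,8,11,14$, and the only such tableaux are
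\[
010231\,240\,132010\qquad\text{and}\qquad010231\,042\,132010.
\]
An orbit of size $5$ contains a tableau with peak set $\{5,10\}$ or $\{2,4,7,9,12,14\}$. The first is impossible, since the sequence would begin $0123401234$. The only tableaux with the second are
\[
01021\,34230\,12010\qquad\text{and}\qquad01021\,03243\,12010.
\]
So there are exactly two orbits of each size. This completes the proof of (ii). \qed

\section{The Third Infinite Family and the Exceptional Cases}

Mandel and Pechenik \cite{MP} prove cyclic sieving for all $m$ for the third family and in type $E_6$. In type $E_7$ they prove that it holds exactly when $m\le4$. This gives (iii) and (iv), and completes the proof of Theorem~\ref{main1}.

By Lemma~\ref{order}, their results also show that $\Psi$ has order $h+2$ on $J(P\times[3])$ for these posets. For the first family this follows from Theorem~\ref{model}, and for the second it follows by restriction to symmetric ideals. Together with section~\ref{boxes}, this proves Theorem~\ref{main2}. \qed

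\end{document}
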